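\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\cc{\mathbb C}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\si{\sigma}
\def\ka{\kappa}
\def\mcd{\mathcal D}
\def\mch{\mathcal H}
\def\mcm{\mathcal M}
\def\sP{\mathsf P}
\def\sR{\mathsf R}
\def\sE{\mathsf E}
\def\sG{\mathsf G}
\def\bff{\mathbf f}
\def\bfg{\mathbf g}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{On the global phase-lock area parquet in the model of overdamped Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
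\maketitle

\begin{abstract}
The overdamped Josephson junction is described by the equation $\om\,d\theta/d\tau=\cos\theta+B+A\cos\tau$ on the two-torus. Its phase-lock areas are the sets in the $(B,A)$-plane where the rotation number takes a given integer value. A.~Glutsyuk recently proved that in an $O(\om)$-neighborhood of the point $(0,1)$ they converge, after rescaling, to a square parquet as $\om\to0$. We prove that the parquet is global. In terms of three elliptic integrals $\si_+,\si_-,\ka$, it holds in the whole unbounded domain $A>0$, $|B|<A+1$, for all $\om$, with error at most $C/\ka$, where $C$ is an absolute constant. The order of this error is optimal, and the gaps between the areas do not close where $\ka$ stays bounded. On compact sets we find the asymptotics of the exponentially small gaps, including the prefactor. We also show that for every $\om>0$ the areas are inscribed in an exact parquet, formed by the eigenvalue curves of a self-adjoint Jacobi matrix. This proves the Bibilo--Glutsyuk conjecture that each constriction curve is an analytic graph over the frequency axis.
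\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The RSJ model and its global parquet. Main results}

A Josephson junction consists of two superconductors with a thin barrier between them. The supercurrent across the barrier was predicted in \cite{jos}. In the overdamped, or RSJ, model with driving current $B+A\cos\om t$, the phase difference, shifted by $\pi/2$ and written in the time $\tau=\om t$, satisfies
\begin{equation}\label{rsj}
\om\frac{d\theta}{d\tau}=\cos\theta+p(\tau),\qquad p(\tau)=B+A\cos\tau,\qquad \om>0.
\end{equation}
Its \emph{rotation number} is $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$. For fixed $\om$, a level set $L_r=\{\rho=r\}\subset\rr^2_{B,A}$ with non-empty interior is called a \emph{phase-lock area}. The portrait of the areas is symmetric in both axes, and we always take $A>0$. We use the following known facts.

1) The areas exist exactly for $r\in\zz$ \cite{bkt}.

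2) For $\alpha=0,\pi$ let $G_{r,\alpha}(A)$ be the value of $B$ for which the solution with $\theta(0)=\alpha$ has $\theta(\pi)=\alpha+\pi r$. These functions are analytic, also in $\om$, and $L_r$ is the closed region between their graphs \cite{kr}.

3) The common points of the two graphs are called \emph{constrictions}. They are the points where the period map of (\ref{rsj}) is the identity of the circle \cite[Proposition 2.2]{gkfs}.

4) Every constriction of $L_r$ has abscissa $B=r\om$ \cite[Theorem 1.4]{bg}.

By a \emph{gap} we mean the open interval of a horizontal line between $L_{r-1}$ and $L_r$.

In 2010 V.~M.~Buchstaber asked for the asymptotics of the areas as $\om\to0$. Glutsyuk \cite[Theorem 1.1]{g26} found it for bounded values of
$$\ell=B/\om,\qquad u=(A-1)/\om.$$
In these variables the portrait converges to the parquet cut out by the lines $u\pm\ell=1,3,5,\dots$, and the constrictions converge to its vertices. His theorem gives no rate of convergence.

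Our main theorem removes the restriction on the parameters and gives the optimal rate. In the domain
$$\mcd=\{(B,A):\ A>0,\ |B|<A+1\}$$
define the \emph{actions}
\begin{equation}\label{actions}
\si_\pm=\frac1{\pi\om}\int_1^{A\pm B}\sqrt{\frac{p^2-1}{A^2-(p\mp B)^2}}\,dp,\qquad
\ka=\frac1{\pi\om}\int_{\substack{0<\tau<\pi\\ |p(\tau)|<1}}\sqrt{1-p(\tau)^2}\,d\tau .
\end{equation}
The radicands are positive, $\ka>0$, and $\si_\pm$ has the sign of $A\pm B-1$. Set
$$\mch=\{\tfrac12,\tfrac32,\tfrac52,\dots\},\qquad N_0=(-\infty,\tfrac12),\qquad N_m=(m-\tfrac12,m+\tfrac12)\ \text{ for } m\in\nn .$$
We number the constrictions of $L_r$ upwards by the pairs $(m,k)\in\nn^2$ with $m-k=r$, starting from the pair with $\min(m,k)=1$. Theorem \ref{exact} below shows that this is possible and that they all lie in $\mcd$.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following holds for every $\om>0$.

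1) Let $(B,A)\in\mcd$, $\si_+\in N_m$, $\si_-\in N_k$ and $\dist(\si_\pm,\mch)\ge C_0/\ka$. Then $(B,A)\in\Int L_{m-k}$.

2) If $\ka\ge C_0$ at the constriction number $(m,k)$, then at this point
$$|\si_+-(m-\tfrac12)|+|\si_--(k-\tfrac12)|\le C_0/\ka .$$
\end{theorem}

\begin{remark}\label{range}
The substitution $p=1+(A+B-1)t$ gives
\begin{equation}\label{sig}
\om\si_+=\frac{A+B-1}{\pi}\int_0^1\sqrt{\frac{t}{1-t}\cdot\frac{p+1}{p+A-B}}\,dt .
\end{equation}
Thus $\om\si_\pm$ are analytic in $\mcd$. Near $(0,1)$ one has
\begin{equation}\label{local}
2\si_\pm=u\pm\ell+O(\om(\ell^2+u^2)),
\end{equation}
and $\om\ka\to2/\pi$ as $(B,A)\to(0,1)$. Since $\rho$ is monotone in $B$, Theorem \ref{main} yields both statements of \cite[Theorem 1.1]{g26}, with rate $O(\om)$. It also shows that the straight parquet persists for $|\ell|+|u|=o(\om^{-1/2})$. Farther away its lines bend into the level curves of $\si_\pm$.

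On each compact subset of $\mcd$ one has $\ka\asymp1/\om$, so the edges are located within $O(\om^2)$ in the $(B,A)$-plane. For $A\ge|B|+1$ one has $\ka\asymp\om^{-1}(A^2-B^2)^{-1/2}$, so the parquet extends to all such points with $A=o(1/\om)$.
\end{remark}

The next theorem shows that neither the error nor the range in Theorem \ref{main} can be improved. Set $\bar\rho=\max(\si_+,0)-\max(\si_-,0)$.

\begin{theorem}\label{sharp}
1) As $\om\to0$, the constriction $(1,1)$ has ordinate $1+\om+\frac{\om^2}2+O(\om^3)$, and at this point $\si_\pm=\frac12+\frac{1+o(1)}{4\pi\ka}$. Hence $C_0/\ka$ cannot be replaced by $o(1/\ka)$ in either statement of Theorem \ref{main}.

2) For every $T>0$ there is $c(T)>0$ such that, for all $\om$, the function $\bar\rho$ increases by at least $c(T)$ along every gap contained in $\mcd\cap\{\ka\le T\}$. Thus, measured in the actions, the gaps do not close where $\ka$ stays bounded.
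\end{theorem}

To describe the gaps for large $\ka$, we use the linear system
\begin{equation}\label{lin}
2\om\frac{dY}{d\tau}=\begin{pmatrix}0&1-p\\1+p&0\end{pmatrix}Y,\qquad Y=(y_1,y_2)^T .
\end{equation}
Its real solutions give the solutions $\theta=2\arg(y_1+iy_2)$ of (\ref{rsj}). Let $\mcm$ be its monodromy over the period $2\pi$, and let $\Delta=\frac12\operatorname{tr}\mcm$. In the gaps $\Delta=\cos\pi\rho$. Set
$$f(\si)=\sqrt{\frac\pi2}\;\frac{(e/|\si|)^{\si}}{\Gamma(\frac12-\si)},\qquad
\gamma_m=|f'(m-\tfrac12)|=\sqrt{\frac\pi2}\,(m-1)!\Big(\frac{e}{m-\frac12}\Big)^{m-\frac12},$$
where $f(0)=1/\sqrt2$ by continuity.

\begin{theorem}\label{gaps}
1) For all $\om>0$ and $(B,A)\in\mcd$ with $\ka\ge C_0$ one has, with absolute constants,
$$e^{-\pi\ka}\Delta=2\Big(1+O\big(\tfrac{\ln\ka}{\ka}\big)\Big)\Big(f(\si_+)+O\big(\tfrac1\ka\big)\Big)\Big(f(\si_-)+O\big(\tfrac1\ka\big)\Big)+O(e^{-c\ka}).$$

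Now fix a compact set $K\subset\mcd$ and $\varepsilon>0$, and let $\om\to0$. The following holds uniformly in $(B,A)\in K$, with all quantities evaluated at $(B,A)$.

2) If $\si_+=m-\frac12\in\mch$, $\si_-\in N_k$ and $\dist(\si_-,\mch)\ge\varepsilon$, then the gap between $L_{m-k-1}$ and $L_{m-k}$ at height $A$ lies within $O(\om^2)$ of $B$, and its length is
$$\frac{e^{-\pi\ka}}{\gamma_m\,|f(\si_-)|\,\partial_B\si_+}\Big(1+O\big(\sqrt\om\,|\ln\om|\big)\Big).$$

3) If $(B,A)$ is the constriction $(m,k)$, then each of the two gaps adjacent to it has length
$$\frac{e^{-\pi\ka/2}}{\sqrt{\gamma_m\gamma_k\,|\partial_B\si_+\,\partial_B\si_-|}}\Big(1+O\big(\sqrt\om\,|\ln\om|\big)\Big).$$
\end{theorem}

\begin{remark}
The closest earlier works are \cite{g26} and Alexandrov's preprint \cite{al}. The latter builds on the adiabatic analysis in \cite{gkb}. It derives the rule $\si_\pm\in\mch$ by formal WKB arguments, interprets constrictions as double resonances, and expresses the exponential size of the gaps by an instanton action. So the rule itself is not new. What we add is its proof, with an optimal error bound that is uniform in all three parameters, including the lines $A\pm B=1$ where turning points collide.

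Exponential smallness of the gaps was proved in \cite{krs}. The asymptotics $1+\om+o(\om)$ of the constriction $(1,1)$ is due to Renne and Polder \cite{rp}. The harmonic oscillator model at a crossing of slow curves goes back to Callot \cite{callot} and is the basis of \cite{g26}. Our treatment of colliding turning points follows the method of Olver \cite{ol2}.
\end{remark}

\subsection{The exact parquet for arbitrary frequency}

Consider the Jacobi matrix $J=V-AS$ on $l^2(\nn)$, where
\begin{equation}\label{jac}
(Vv)_n=V_nv_n,\quad V_n=\om n+\frac1{4\om n},\qquad (Sv)_n=\frac{v_{n-1}+v_{n+1}}2,\quad v_0=0 .
\end{equation}
It is self-adjoint and has compact resolvent. Its eigenvalues $\la_1<\la_2<\dots$ are simple and analytic in $(A,\om)\in\rr_+^2$. Put $\la_0=-\infty$. For fixed $\om$, the curves $B=\pm\la_n(A)$ cut the upper half-plane into the \emph{tiles}
$$T_{m,k}=\{\la_m<B<\la_{m+1},\ \ \la_k<-B<\la_{k+1}\},\qquad m,k\ge0 .$$

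\begin{theorem}\label{exact}
For every $\om>0$ the following statements hold.

1) For all $A>0$ and $B\in\cc$,
\begin{equation}\label{product}
\Delta=\cos\frac{\pi B}\om+\frac{\pi^2}{2\om^2}\prod_{n=1}^\infty\frac{\la_n^2-B^2}{\om^2n^2}.
\end{equation}

2) For $m,k\in\nn$ the curves $B=\la_m(A)$ and $B=-\la_k(A)$ meet at exactly one point $(B,A)=((m-k)\om,A_{m,k}(\om))$, and there $A>1+|B|$. These points are exactly the constrictions. The function $A_{m,k}$ is analytic in $\om\in\rr_+$ and strictly increasing in each index.

3) One has $|\rho-(m-k)|<1$ on $T_{m,k}$. Each tile $T_{m,k}$ contains exactly one component of $\Int L_{m-k}\cap\{A>0\}$, and every component arises in this way.
\end{theorem}

A \emph{constriction curve} is a connected component of the set of constrictions in the space $(B,A;\om)$. Statement 2) proves \cite[Conjecture 6.8]{bg}, which is restated as \cite[Conjecture 1.7]{g23}.

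\begin{corollary}
Every constriction curve projects bijectively and analytically onto the semiaxis $\om>0$. In particular, constrictions are neither born nor destroyed as $\om$ varies.
\end{corollary}

\begin{remark}
Linearization of (\ref{rsj}) and three-term recurrences have a long history in this subject; see \cite{rp,tert,bt,bug}. In \cite{bt} constrictions are characterized by an infinite matrix product. Formula (\ref{product}) is an identity of Hill determinant type. Our arguments rest on the fact that the recurrence can be written in the self-adjoint form (\ref{jac}), with $B$ as the spectral parameter.

We do not compute the limit shape of the areas for bounded $\ka$ or outside $\mcd$, although Theorem \ref{exact} holds there too. Our proofs use (\ref{lin}), so they do not apply to the more general slow-fast systems also treated in \cite{g26}.
\end{remark}

\subsection{Plan of the proofs}

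Step 1, Subsections 2.1 and 2.2. Fourier expansion identifies the zeros of $\Delta-\cos\pi\ell$ with the numbers $\pm\la_n$. Counting them shows that there is one in each closed gap. This gives Theorem \ref{exact}.

Step 2, Subsection 2.3. We take $p$ as the independent variable and rescale the range where $|p|<1$ to $[-1,1]$. The system then depends on one large parameter $\La\asymp\ka$ and on four bounded ones. This is the source of uniformity.

Step 3, Subsections 2.4 and 2.5. We follow solutions from this range to $\tau=0$. The optimal error $O(1/\La)$ in their direction comes from Sturm comparison with the Weber equation.

Step 4, Subsections 2.6 and 2.7. The half-period matrix is exponentially close to a matrix of rank one, which gives the parquet. The constrictions are numbered by following the curves $A_{m,k}(\om)$ down to $\om=0$.

Theorems \ref{gaps} and \ref{sharp} are completed in Subsections 2.8 and 2.9.

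\section{Proofs of main results}

\subsection{The linear system and the Jacobi matrix}

We use the notation $e_\pm=(1,\pm1)^T/\sqrt2$ and
$$\sP=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sR=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \sE=\diag(1,-1),\quad D(q)=\diag(q^{\frac14},q^{-\frac14}).$$
For fixed $(A,\om)$ let $I_r=\{B:\rho=r\}$. The period map is M\"obius and strictly increasing in $B$. Hence $(-1)^r\Delta\ge1$ on the segment $I_r$, with equality exactly at its ends.

The substitution $Y(\tau)\mapsto\sR^{-1}Y(\pi-\tau)$ changes $B$ to $-B$ in (\ref{lin}), so $\Delta$ is even in $B$. The substitution $Y(\tau)\mapsto\sE Y(-\tau)$ preserves (\ref{lin}). Therefore, if $M$ is the propagator from $\tau=0$ to $\tau=\pi$, then $\mcm$ is conjugate to $M\sE M^{-1}\sE$. Multiplying out gives
\begin{equation}\label{half}
\Delta=M_{11}M_{22}+M_{12}M_{21},
\end{equation}
and shows that $\mcm$ is scalar if and only if $M$ is diagonal or antidiagonal.

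Consider a system $\dot Y=\left(\begin{smallmatrix}0&g_1\\g_2&0\end{smallmatrix}\right)Y$ with $g_2>0$ and $g_1\ne0$. Its \emph{adiabatic coordinates} are $Z=D(q)^{-1}Y$, where $q=|g_1/g_2|$. With $d\xi=\sqrt{|g_1g_2|}\,dt$ the system becomes
\begin{equation}\label{adia}
\frac{dZ}{d\xi}=(\sG+\beta\sE)Z,\qquad \beta=-\frac14\frac{d\ln q}{d\xi},
\end{equation}
where $\sG=\sP$ if $g_1>0$ and $\sG=\sR$ if $g_1<0$.

In this subsection and the next, constants may depend on $(A,\om)$, locally uniformly.

\begin{lemma}\label{spec}
a) One has $\la_n>1-A$, and $\la_n\to-\infty$ as $A\to\infty$.

b) Let $v$ be a real unit eigenvector for $\la_n$. Then $\partial_A\la_n=-\langle Sv,v\rangle$, and this is negative whenever $\la_n<1$.

c) One has $\la_n=\om n+O(1/n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have $V\ge1$, and $\langle Sv,v\rangle<1$ for unit vectors. On the span of the $n$ vectors with ones at the places $3j,3j+1$, $1\le j\le n$, and zeros elsewhere, $\langle Sv,v\rangle=\frac12\|v\|^2$. So a) follows by min-max. Statement b) follows from first order perturbation theory and the relation $A\langle Sv,v\rangle=\langle Vv,v\rangle-\la_n\ge1-\la_n$.

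For large $n$, the number $V_n$ is the $n$-th smallest entry of $V$, so $|\la_n-V_n|\le A$. Since $\|(V-\la_n)v\|\le A$, we get $\sum_{j\le n/2+1}v_j^2=O(n^{-2})$. Multiply the $(j+1)$-th eigenvector equation by $v_j$ and the $j$-th one by $v_{j+1}$, subtract, and sum over $j$. This gives $\sum(V_{j+1}-V_j)v_jv_{j+1}=\frac A2v_1^2$, that is,
$$\om\langle Sv,v\rangle=\frac A2v_1^2+\sum_j\frac{v_jv_{j+1}}{4\om j(j+1)}=O(n^{-2}).$$
The bound is uniform for bounded $A$. Integration from $A=0$ yields $\la_n=V_n+O(n^{-2})$.
\end{proof}

\begin{lemma}\label{fourier}
For every $B\in\cc$,
$$\dim\ker(\mcm-e^{-i\pi\ell})=\dim\ker(J-B)+\dim\ker(J+B).$$
\end{lemma}

\begin{proof}
Write $(y_1+iy_2,\,y_1-iy_2)=\exp\big(-\frac i{2\om}\int_0^\tau p\big)\,(v,w)$. Then (\ref{lin}) becomes
\begin{equation}\label{vw}
2\om v'=2ipv+iw,\qquad 2\om w'=-iv .
\end{equation}
The left-hand side in the lemma is the dimension of the space of $2\pi$-periodic solutions of (\ref{vw}). In Fourier coefficients, (\ref{vw}) says that $v_0=0$, $w_0=-A(v_1+v_{-1})$, and for $n\ne0$
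$$w_n=-\frac{v_n}{2\om n},\qquad \Big(\om n+\frac1{4\om n}\Big)v_n-\frac A2(v_{n-1}+v_{n+1})=Bv_n .$$
Since $v_0=0$, this splits into two independent conditions: $(v_n)_{n\ge1}\in\ker(J-B)$ and $((-1)^nv_{-n})_{n\ge1}\in\ker(J+B)$. Conversely, any two such vectors give a periodic solution of class $H^1$, which is then smooth.
\end{proof}

As $\det\mcm=1$, the zeros of the even entire function
$$F(B)=\Delta-\cos\pi\ell$$
are exactly the numbers $\pm\la_n$. If both $B$ and $-B$ are eigenvalues of $J$, then $\mcm$ is scalar, so $(B,A)$ is a constriction. Conversely, at a constriction of $L_r$ we have $\mcm=(-1)^r$, and $\ell=r$ by fact 4). So both $B$ and $-B$ are eigenvalues.

\subsection{The exact parquet. Proof of Theorem \ref{exact}}

Call $(A,\om)$ \emph{generic} if $\Delta^2\ne1$ at all points $B=j\om$, $j\in\zz$. For each $j$ the function $\Delta^2-1$ at $B=j\om$ is analytic in $(A,\om)$, and for $A=0$ it equals $-\sin^2\pi\sqrt{j^2-\om^{-2}}\not\equiv0$. So generic pairs are dense. For such pairs there are no constrictions, and the numbers $\pm\la_n$ are all distinct.

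For real $B\to+\infty$, the function $q=(p-1)/(p+1)$ in (\ref{adia}) is periodic and $d\ln q/d\tau=O(B^{-2})$. Also, the mean of $\sqrt{p^2-1}$ is $B-\frac1{2B}+O(B^{-2})$. Hence
\begin{equation}\label{largeB}
\rho=\ell+O(B^{-1}),\qquad F=\frac{\pi}{2\om B}\sin\pi\ell+O(B^{-2}).
\end{equation}

\emph{Statement 1).} By Lemma \ref{spec}c), $\la_n^2=\om^2n^2+O(1)$. So the product $\mathcal P$ in (\ref{product}) converges locally uniformly in all parameters, and it suffices to treat generic pairs. Then $F/\mathcal P$ is entire and even. On the circles $|\ell|=N+\frac12$, $N\to\infty$, we have
$$\mathcal P\Big/\frac{\sin\pi\ell}{\pi\ell}=\prod_n\Big(1+\frac{O(1)}{n^2-\ell^2}\Big)\to1 .$$
Gronwall's inequality for $(y_1+iy_2,\,y_1-iy_2)$ gives $F=O(e^{\pi|\operatorname{Im}\ell|})$. Thus $F/\mathcal P=O(|B|)$ on these circles. Being even, it is constant. By (\ref{largeB}) at $\ell=N+\frac12$, the constant is $\pi^2/(2\om^2)$.

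\emph{Interlacing.} Arrange the numbers $\pm\la_n$, with multiplicities, in a non-decreasing sequence $(\mu_r)_{r\in\zz}$ with $\mu_{1-r}=-\mu_r$. We claim that
\begin{equation}\label{inter}
\max I_{r-1}\le\mu_r\le\min I_r .
\end{equation}
By continuity, it suffices to treat generic pairs. Then $(-1)^rF>0$ at the ends of $I_r$, so every gap contains a zero of $F$. For large $N$, the interval $|\ell|<N+\frac12$ contains $I_{-N},\dots,I_N$, by (\ref{largeB}), and hence $2N$ gaps. It contains exactly $2N$ of the numbers $\pm\la_n$, by Lemma \ref{spec}c). So each gap contains exactly one of them, which proves (\ref{inter}).

On a horizontal line, the difference $m-k$ of the indices of the tile is an odd function of $B$. It jumps by one at each $\mu_r$, counted with multiplicity. Therefore
\begin{equation}\label{tiles}
\{\mu_r<B<\mu_{r+1}\}=\bigcup_{m-k=r}T_{m,k}.
\end{equation}

\emph{Statement 2).} By symmetry, let $m\ge k$. By Lemma \ref{spec}a), the function $\la_m+\la_k$ is positive for $A\le1$ and negative for large $A$. At any of its zeros, $B=\la_m=-\la_k$ is a constriction. The tiles to the left and to the right of it are $T_{m-1,k}$ and $T_{m,k-1}$. So $\mu_{m-k}=\mu_{m-k+1}=B$, and $\rho=m-k$ by (\ref{inter}). Fact 4) now gives
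\begin{equation}\label{eqA}
\la_k(A,\om)=-(m-k)\om .
\end{equation}
The right-hand side is less than 1. By Lemma \ref{spec}b), equation (\ref{eqA}) has at most one root $A$, and this root is simple. So the zero $A_{m,k}$ is unique, and it is analytic in $\om$ by the implicit function theorem.

It follows that $\la_m+\la_k$ has the sign of $A_{m,k}-A$. This gives monotonicity in the indices. The inequality $A>1+|B|$ follows from $-|B|=\la_k>1-A$. There are no other constrictions, by the end of Subsection 2.1.

\emph{Statement 3).} The bound on $\rho$ follows from (\ref{inter}) and (\ref{tiles}). The tile $T_{m,k}$ meets the line at height $A$ if and only if $\la_m+\la_k<0<\la_{m+1}+\la_{k+1}$. This means $A_{m,k}<A<A_{m+1,k+1}$, where we put $A_{m,k}=0$ if $mk=0$. These are the intervals between consecutive constrictions of $L_{m-k}$. By (\ref{inter}) and (\ref{tiles}), the part of $\Int L_{m-k}$ over such an interval lies in $T_{m,k}$. By fact 2) it is connected. \hfill$\Box$

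\subsection{Rescaling and the adiabatic estimate}

In Subsections 2.3--2.7 all constants are absolute.

\begin{lemma}\label{adlem}
Suppose that on some interval $\eta:=\sup|\beta|+\Var\beta+\int\beta^2d\xi\le T$. Then the propagator of (\ref{adia}) between any two of its points equals $e^{\xi\sG}+O(\eta)\|e^{\xi\sG}\|$. Here $\xi$ is the signed increment between the points, and the constant depends only on $T$.
\end{lemma}

\begin{proof}
The matrices $\sG$ and $\sE$ anticommute, so $\mathsf X=\frac12\sG^{-1}\sE$ satisfies $[\sG,\mathsf X]=\sE$. The vector $e^{\beta\mathsf X}Z$ therefore solves a system with matrix $\sG+O(\beta^2+|d\beta/d\xi|)$. Since $\|e^{\xi\sP}\|=e^{|\xi|}$ and $\|e^{\xi\sR}\|=1$, variation of constants and Gronwall's inequality finish the proof.
\end{proof}

In all our applications $\beta^2$ is a rational function of bounded degree in a monotone coordinate, so $\Var\beta=O(\sup|\beta|)$. Note also that $\beta^2|d\xi|=\frac14|\beta|\,|d\ln q|$.

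Let $(B,A)\in\mcd$ and $p_\pm=B\pm A$. Write $[-1,1]\cap[p_-,p_+]=[p_0-d,p_0+d]$ and set $p=p_0+d\,x$,
$$a=\frac d{1-p_0},\quad b=\frac d{p_+-p_0},\quad a'=\frac d{1+p_0},\quad b'=\frac d{p_0-p_-},\quad \La=\frac d{2\om}\sqrt{\frac{bb'}{aa'}}.$$
Then $a,b,a',b'\in(0,1]$ and $\max(a,b)=\max(a',b')=1$. As $\tau$ runs over $[0,\pi]$, the variable $x$ decreases from $1/b$ to $-1/b'$. Put $t=\tau/\sqrt{bb'}$ and replace $Y$ by $D(a/a')Y$. System (\ref{lin}) becomes
\begin{equation}\label{resc}
\dot Y=\La\begin{pmatrix}0&1-ax\\1+a'x&0\end{pmatrix}Y,\qquad \dot x=-\sqrt{(1-bx)(1+b'x)} .
\end{equation}
For this system $q=|1-ax|/(1+a'x)$, and
$$|d\xi|=\La\left|\frac{(1-ax)(1+a'x)}{(1-bx)(1+b'x)}\right|^{\frac12}|dx|,\qquad
|\beta|=\frac{(a+a')\sqrt{(1-bx)(1+b'x)}}{4\La\,|(1-ax)(1+a'x)|^{3/2}} .$$
The integral of $|d\xi|$ over $-1\le x\le1$ is $\pi\ka/2$. Its integral between $x=1/a$ and $x=1/b$ is $\pi|\si_+|/2$. In particular,
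$$\ka\asymp\La .$$
From now on $\La$ is larger than a suitable absolute constant. We have $\eta=O(1/\La)$ on each of the intervals
\begin{equation}\label{three}
[-\tfrac12,\tfrac12];\qquad [\tfrac12,1]\ \text{ if } a\le\tfrac12;\qquad [\tfrac32,\tfrac1b]\ \text{ if } b\le\tfrac12 .
\end{equation}
This is clear for the first two. On the third one $a=1$, so $\beta=O(1/(\La x))$ and $d\ln q/dx=O(1/x)$.

\subsection{The perturbed Weber equation}

Set $\nu=1+|\si|$ and
$$\bff(\si)=(f_1,f_2)^T=\sqrt\pi\Big(\frac{2e}{|\si|}\Big)^{\frac\si2}\left(\frac{(2/\nu)^{1/4}}{\Gamma(\frac14-\frac\si2)},\ -\frac{(\nu/2)^{1/4}}{\Gamma(\frac34-\frac\si2)}\right)^T,$$
$$\bff_\infty(\Phi)=\sqrt2\,\big(\cos(\Phi+\tfrac\pi4),\ -\sin(\Phi+\tfrac\pi4)\big)^T .$$
The duplication, reflection and Stirling formulas give $-f_1f_2=f$ and
\begin{equation}\label{stir}
\bff=e_-+O(|\si|^{-1})\ \ (\si\to-\infty),\qquad \bff=\bff_\infty(\tfrac{\pi\si}2)+O(\si^{-1})\ \ (\si\to+\infty),
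\end{equation}
\begin{equation}\label{fsize}
|\bff|\asymp1,\qquad |f(\si)|\asymp\min(1,\dist(\si,\mch)).
\end{equation}
Let $\vartheta(\si)$ be the continuous branch of $2\arg(f_1+if_2)$ with $\vartheta(-\infty)=-\pi/2$. It is Lipschitz on $\rr$. Indeed, $f_2/f_1$ equals $-\chi$ for $\si\le0$ and $-\chi\tan(\frac{\pi\si}2+\frac\pi4)$ for $\si\ge0$, where $\chi=\sqrt{\nu/2}\,\Gamma(\frac14+\frac{|\si|}2)/\Gamma(\frac34+\frac{|\si|}2)$ has a bounded Lipschitz logarithm. The components $f_1,f_2$ change sign alternately at the points of $\mch$, starting with $f_1$. Hence
\begin{equation}\label{quad}
-\pi(m+1)<\vartheta(\si)<-\pi m\qquad\text{for }\si\in N_m .
\end{equation}

\begin{lemma}\label{weber}
Let $Q(z)=z^2/4-\si$ and $\xi(z)=\int_0^z\sqrt{\max(Q,0)}\,dz$. Let $L>0$, $\si=O(\La)$ and $Q(L)\asymp\La$. Consider the equation
$$w''=(Q+\epsilon(z))w,\qquad 0\le z\le L,$$
where $\epsilon$ is real, continuous and $O(1/\La)$. Let $\Pi$ be the matrix that takes $D(Q(L))^{-1}(w',w)^T|_{z=L}$ to $D(\nu)^{-1}(w',w)^T|_{z=0}$. Then $\|\Pi\|=O(e^{\xi(L)})$ and
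$$\Pi e_-=e^{\xi(L)}\Big(1+O\big(\tfrac{\ln\La}\La\big)\Big)\Big(\bff(\si)+O\big(\tfrac1\La\big)\Big).$$
\end{lemma}

\begin{proof}
\emph{The case $\epsilon=0$.} Put $\varkappa=(|Q|+\nu^{1/3})^{1/2}$, and measure solutions by the norm of $D(\varkappa^2)^{-1}(w',w)^T$. At $z=0$ and $z=L$ this is equivalent to the norms in the statement. We claim that in this norm the propagator between any points $z,z'$ is $O(e^{|\xi(z)-\xi(z')|})$.

The set $\{z\ge0:|Q|\le\nu^{1/3}\}$ is empty or an interval of length $O(\nu^{-1/6})$. On it, Gronwall's inequality with the constant weight $\nu^{1/6}\asymp\varkappa$ gives a bounded propagator. Outside it,
$$|\beta|=\tfrac14|Q'|\,|Q|^{-3/2}\le\tfrac14(|Q|+|\si|)^{1/2}|Q|^{-3/2}.$$
Thus $\eta=O(1)$ on each complementary interval, and Lemma \ref{adlem} proves the claim. The same bound gives $\eta=O(1/\La)$ on $[L,\infty)$.

The parabolic cylinder function $U(z)=U(-\si,z)$ solves the equation. By \cite[\S\S12.2, 12.9]{dlmf}, it satisfies $U\sim z^{\si-1/2}e^{-z^2/4}$ and $U'\sim-zU/2$ as $z\to+\infty$, and
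$$U(0)=\frac{\sqrt\pi\,2^{\frac\si2-\frac14}}{\Gamma(\frac34-\frac\si2)},\qquad U'(0)=-\frac{\sqrt\pi\,2^{\frac\si2+\frac14}}{\Gamma(\frac14-\frac\si2)} .$$
Direct integration gives $\xi(z)=\frac{z^2}4-\si\ln z+\frac\si2\ln\frac{|\si|}e+o(1)$. So the solution $w=-(e/|\si|)^{\si/2}U$ has adiabatic coordinates $e^{-\xi(z)}(e_-+o(1))$ at infinity. By Lemma \ref{adlem} they equal $e^{-\xi(L)}(e_-+O(1/\La))$ at $z=L$. At $z=0$ we have $D(\nu)^{-1}(w',w)^T=\bff(\si)$. Together with the norm bound, this gives
\begin{equation}\label{unpert}
\Pi e_-=e^{\xi(L)}\big(\bff(\si)+O(1/\La)\big)\qquad\text{for }\epsilon=0 .
\end{equation}

\emph{The general case.} In the above norm the perturbation has size $|\epsilon|/\varkappa$. Since $L=O(\sqrt\La)$, we have $\int_0^Ldz/\varkappa=O(\ln\La)$. By variation of constants, $\Pi$ differs from the unperturbed matrix by $O(e^{\xi(L)}\ln\La/\La)$. This gives the norm bound and the length of $\Pi e_-$.

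It remains to find the direction of $\Pi e_-$ within $O(1/\La)$. Let $|\epsilon|\le C/\La$. By Sturm comparison, the continuous argument of $(w',w)$ at $z=0$ lies between the arguments for the constant perturbations $\pm C/\La$, with the same data at $z=L$. These two arguments differ from the unperturbed one by $O(\ln\La/\La)$ in the coordinates of the statement. Indeed, the preceding estimate holds for all intermediate constants, so no full turn is gained.

A constant perturbation only replaces $\si$ by $\si\mp C/\La$. This changes the coordinates at both ends by $\mathrm{Id}+O(1/\La)$. So (\ref{unpert}) shows that the two doubled arguments are $\vartheta(\si\mp C/\La)+O(1/\La)$, modulo the same multiple of $4\pi$. Since $\vartheta$ is Lipschitz, the lemma follows.
\end{proof}

\subsection{Passage to $\tau=0$. The Main Lemma}

We return to (\ref{resc}). Let $\xi_+$ be the integral of $|d\xi|$ over $\frac12\le x\le1$. Set
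$$q_+=(1+|\si_+|)\,\frac{q|_{\tau=0}}{|\si_+|},\qquad\text{where}\quad q|_{\tau=0}=\frac{|a-b|}{b+a'} .$$
By (\ref{sig}), $q_+$ extends to $a=b$ as a positive continuous function of $(B,A;\om)$. Let $\Pi_+$ be the matrix that takes the adiabatic coordinates of a solution at $x=\frac12$ to $D(q_+)^{-1}Y|_{\tau=0}$.

\begin{lemma}[Main Lemma]\label{ml}
One has $\|\Pi_+\|=O(e^{\xi_+})$ and
$$\Pi_+e_-=e^{\xi_+}\Big(1+O\big(\tfrac{\ln\La}\La\big)\Big)\Big(\bff(\si_+)+O\big(\tfrac1\La\big)\Big).$$
\end{lemma}

\begin{proof}
In the variable $s$ defined by $ds=(1+a'x)dt$, $s|_{\tau=0}=0$, system (\ref{resc}) reads
\begin{equation}\label{schr}
\frac{d^2y_2}{ds^2}=\La^2R\,y_2,\qquad y_1=\frac1\La\frac{dy_2}{ds},\qquad R=\frac{1-ax}{1+a'x}.
\end{equation}

\emph{Case 1: $a\le\frac12$, $b=1$.} Here $\si_+\le-c\La$, so $q_+=q|_{\tau=0}(1+O(1/\La))$. The assertion follows from Lemma \ref{adlem}, (\ref{three}) and (\ref{stir}).

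\emph{Case 2: $b\le\frac12$, $a=1$.} Here $\si_+\ge c\La$, and again $q_+=q|_{\tau=0}(1+O(1/\La))$. On $\frac12\le x\le\frac32$, equations (\ref{schr}) form an analytic family over the compact set $(b,a',b')\in[0,\frac12]\times[0,1]^2$. Each has a single simple turning point, $x=1$.

We apply the Airy approximation \cite[Chapter 11, Theorem 3.1]{ol1}. It gives two solutions which, together with their derivatives, are approximated by $\operatorname{Ai}$ and $\operatorname{Bi}$ with error $O(1/\La)$ relative to their envelopes, uniformly in such a family. After normalization, their adiabatic coordinates at $x=\frac12$ are
$$e^{-\xi_+}(e_-+O(1/\La))\qquad\text{and}\qquad e^{\xi_+}(e_++O(1/\La)).$$
At $x=\frac32$ they are $\bff_\infty(\Phi)+O(1/\La)$ and $O(1)$, where $\Phi$ is the integral of $|d\xi|$ over $[1,\frac32]$. By Lemma \ref{adlem} and (\ref{three}), the passage from $x=\frac32$ to $x=1/b$ is the clockwise rotation by $\pi\si_+/2-\Phi$, up to $O(1/\La)$. It remains to apply (\ref{stir}).

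\emph{Case 3: $a,b\in[\frac12,1]$.} Put $h=1/b-x$, $\delta=1/b-1/a$ and $\alpha=\si_+/\La$. Then
$$R\,ds^2=\frac{h-\delta}h\,H^2dh^2,\qquad H^2=\frac{a(1+a'x)}{b(1+b'x)} .$$
Define an increasing function $X(h)$ on $[0,\frac1b-\frac12]$ by $X(0)=0$ and
\begin{equation}\label{liouv}
\sqrt{|X-\alpha|/X}\;dX=\sqrt{|h-\delta|/h}\;H\,dh .
\end{equation}
If $\delta>0$, the definition of $\si_+$ gives $X(\delta)=\alpha$. We claim that $X$ is analytic in $h$ and in $(a,b,a',b')\in[\frac12,1]^2\times[0,1]^2$, and that $dX/dh>0$.

For $\delta\ne0$ this follows from the implicit function theorem. Indeed, at $h=0$, and at $h=\delta$ if $\delta>0$, the primitives of both sides of (\ref{liouv}) are the same power, $\frac12$ or $\frac32$, of local analytic coordinates.

Near $h=\delta=0$ we first solve
$$h(h-\delta)g'+(2h-\tfrac\delta2)g+g_*=H$$
for a constant $g_*$ and a series $g=\sum g_nh^n$. Fix a small radius $h_0$. For $\delta=0$ the left-hand side is an isomorphism between the Banach spaces with norms $|g_*|+\sum(n+1)|g_n|h_0^n$ and $\sum|H_n|h_0^n$. The terms containing $\delta$ are a bounded perturbation of norm $O(\delta)$. So for small $\delta$ there is a solution analytic in the parameters, and $g_*>0$. The equation means that
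$$\sqrt{|h-\delta|/|h|}\;(H-g_*)\,dh=\pm d\big(|h(h-\delta)|^{1/2}(h-\delta)g\big),$$
where $\pm$ is the sign of $h$. Integration between $0$ and $\delta$ gives $\alpha=g_*\delta$. Now put $X=g_*(h+h(h-\delta)\psi)$. Substituting $X'=g_*(h+h(h-\delta)y)$ in the primitive $\int\sqrt{|X'-\alpha|/X'}\,dX'$ turns the integrated equation (\ref{liouv}) into
$$\int_0^{\psi}\sqrt{\frac{1+hy}{1+(h-\delta)y}}\;dy=\frac g{g_*} .$$
This determines an analytic function $\psi$ near $h=\delta=0$, where $dX/dh=g_*>0$. For larger $h$, the function $X$ continues as a solution of the regular equation (\ref{liouv}). The claim is proved.

The function $\sqrt h$ extends to an odd analytic function of $s$ with positive derivative. Hence so does $\zeta=2\sqrt X$, and $(\zeta^2/4-\alpha)\zeta_s^2=R$. By compactness, $\zeta_s\asymp1$ and the next two derivatives of $\zeta$ are bounded. The Liouville substitution $z=\sqrt\La\,\zeta$, $w=\zeta_s^{1/2}y_2$ therefore transforms (\ref{schr}) into the equation of Lemma \ref{weber}. Here $\si=\si_+$, the point $z=L$ corresponds to $x=\frac12$, and $\xi(L)=\xi_+$. Moreover,
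$$Y=\La^{-\frac14}D(\zeta_s^2/\La)\,\big(w'+O(\La^{-\frac12})w,\ w\big)^T,\qquad q=|Q|\zeta_s^2/\La .$$
The $O$-term vanishes at $s=0$, since $\zeta_s$ is even, and there $q_+=\nu\zeta_s^2/\La$. Hence $\Pi_+=\Pi\,(\mathrm{Id}+O(1/\La))$, and Lemma \ref{weber} applies.
\end{proof}

\subsection{The parquet. Proof of Statements 1) of Theorems \ref{main} and \ref{gaps}}

Let $\Pi_-$ and $\xi_-$ be the objects of Lemma \ref{ml} for the point $(-B,A)$. The symmetry $Y(\tau)\mapsto\sR^{-1}Y(\pi-\tau)$ changes $x$ to $-x$. So the passage from $x=-\frac12$ to $\tau=\pi$ has matrix $\sR\Pi_-\sR^{-1}$. Since $\det\Pi_+=1$, the passage from $\tau=0$ to $x=\frac12$ has matrix $\Pi_+^{-1}=(\sR\Pi_+\sR^{-1})^T$.

Let $M_0$ be the propagator from $x=\frac12$ to $x=-\frac12$ in adiabatic coordinates, and let $\xi_0\asymp\La$ be the increment of $\xi$ between these points. By Lemma \ref{adlem}, $M_0=e^{\xi_0}(e_+e_+^T+O(1/\La))$. As $\det M_0=1$, the singular value decomposition gives
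$$M_0=e^{\xi_0}\big(e'e''^{\,T}+O(e^{-2\xi_0})\big),\qquad e',e''=e_++O(1/\La).$$
We have $\sR^{-1}e_+=e_-$ and $\xi_++\xi_0+\xi_-=\pi\ka/2$. So Lemma \ref{ml} yields
\begin{equation}\label{rank1}
\widehat M=e^{\pi\ka/2}\big((\sR\bfg_-)(\sR\bfg_+)^T+O(e^{-c\ka})\big),
\end{equation}
$$\bfg_\pm=\Big(1+O\big(\tfrac{\ln\ka}\ka\big)\Big)\Big(\bff(\si_\pm)+O\big(\tfrac1\ka\big)\Big).$$
Here $\widehat M$ is $M$ multiplied on both sides by matrices of the form $D(\cdot)$ that depend continuously on the parameters. These factors do not change (\ref{half}). Since $-f_1f_2=f$, Statement 1) of Theorem \ref{gaps} follows.

The matrices $D(\cdot)$ act on the line $\rr_\theta$ by homeomorphisms fixing $\pi\zz$. Let $\widehat\Phi$ be the map $\theta(0)\mapsto\theta(\pi)$ written in the coordinates of $\widehat M$. Put $\vartheta_\pm=\vartheta(\si_\pm)$. Formula (\ref{rank1}) shows that, for a suitable $C$,
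\begin{equation}\label{lift}
\widehat\Phi(\theta)=\vartheta_-+\pi+2\pi j+O(1/\ka)\quad\text{for}\quad \vartheta_++\frac C\ka\le\theta\le\vartheta_++2\pi-\frac C\ka ,
\end{equation}
where $j\in\zz$ does not depend on $\theta$. The set of $(B,A;\om)$ where $\ka$ exceeds a given constant is connected, because $\om\ka$ is a positive continuous function on $\mcd$. So $j$ is constant by continuity. If $A+|B|<1$, the flow maps $[0,\pi]$ into its interior, and $\vartheta_\pm+\pi\in(0,\pi)$. Hence $j=0$.

Now assume the hypotheses of Statement 1) of Theorem \ref{main}. If $\ka\le C_0$, they force $\si_\pm<0$. Then $m=k=0$ and $A+|B|<1$, so the point lies in $\Int L_0$.

Let $\ka>C_0$, with $C_0$ large. We have $|\sin\vartheta|=2|f|/|\bff|^2$. So by (\ref{fsize}) the numbers $\vartheta_\pm$ lie at distance at least $cC_0/\ka$ from $\pi\zz$. By (\ref{quad}) and (\ref{lift}), the half-period map sends $[-\pi m,\pi-\pi m]$ into $(-\pi k,\pi-\pi k)$. With $r=m-k$ this gives
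\begin{equation}\label{gain}
\begin{aligned}
\theta(\pi)-\theta(0)&>\pi r&&\text{if }\ \theta(0)\equiv\pi m\pmod{2\pi},\\
\theta(\pi)-\theta(0)&<\pi r&&\text{if }\ \theta(0)\equiv\pi(m+1)\pmod{2\pi}.
\end{aligned}
\end{equation}
So $B$ lies strictly between $G_{r,0}(A)$ and $G_{r,\pi}(A)$, that is, $(B,A)\in\Int L_r$. \hfill$\Box$

\subsection{Constrictions. Proof of Statement 2) of Theorem \ref{main}}

At a constriction, $\widehat M$ is diagonal or antidiagonal. If $\ka$ is large, then by (\ref{rank1}) each of the vectors $\bfg_\pm$ has a component of size $O(e^{-c\ka})$. By (\ref{fsize}), there are $m',k'\in\nn$ with
\begin{equation}\label{labels}
\si_+=m'-\tfrac12+O(1/\ka),\qquad \si_-=k'-\tfrac12+O(1/\ka).
\end{equation}
We have to show that $(m',k')=(m,k)$. By symmetry, let $r=m-k\ge0$.

\emph{Step 1: along the curve $A=A_{m,k}(\om)$, $B=r\om$, the parameter $\La$ increases as $\om$ decreases.} Since $A>1+B$, we have $p_0=0$, $d=1$ and $\La^{-2}=4\om^2(A^2-B^2)$. Put $W=\om(A-B)$, and let $\mathsf N=\diag(1,2,\dots)$. By (\ref{eqA}), the $k$-th eigenvalue of
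$$\om(J+B)=\om^2\big(\mathsf N+r(1-S)\big)+\tfrac14\mathsf N^{-1}-WS$$
vanishes along the curve. Differentiation in $\om$ gives, for a unit eigenvector $v$,
$$W'\langle Sv,v\rangle=2\om\big\langle(\mathsf N+r(1-S))v,v\big\rangle>0 .$$
By Lemma \ref{spec}b), $\langle Sv,v\rangle>0$. So $W'>0$, and $\La^{-2}=4W(W+2r\om^2)$ increases with $\om$.

Suppose that $\ka\ge C_0$ at some point of the curve. Since $\ka\asymp\La$, formula (\ref{labels}) then holds for all smaller $\om$, with errors less than $\frac14$. By continuity, $(m',k')$ is constant on this part of the curve. It suffices to find it as $\om\to0$.

\emph{Step 2: the limit $\om\to0$.} Consider the points $\ell=r$, $u=r+2j$ for $j=0,\dots,k$. At them $(\si_+,\si_-)\to(r+j,j)$, by (\ref{local}). By (\ref{gain}), for small $\om$ the sign of $G_{r,0}-G_{r,\pi}$ at their ordinates alternates with $j$. So $L_r$ has at least $k$ constrictions with $u<r+2k$. Hence
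$$0<u_{m,k}:=(A_{m,k}-1)/\om<m+k .$$
In particular, $\ka\to\infty$ along each constriction curve as $\om\to0$. By (\ref{local}) and (\ref{labels}),
$$m'-k'=m-k,\qquad u_{m,k}\to n(m,k)-1,\quad\text{where } n(m,k):=m'+k' .$$
Thus $n(m,k)\equiv m+k\pmod2$ and $n(m,k)\le m+k+1$. It follows that $n(m,k)\le m+k$.

On the other hand, $n(m,k)$ is non-decreasing in each index, as $A_{m,k}$ is. By parity it is strictly increasing. Since $n(1,1)\ge2$, we get $n(m,k)\ge m+k$. Therefore $(m',k')=(m,k)$. \hfill$\Box$

\subsection{Widths of the gaps. Proof of Statements 2) and 3) of Theorem \ref{gaps}}

Here constants depend on $K$ and $\varepsilon$. Denote the given point by $(B_0,A)$. Put $j=1$ in Statement 2) and $j=2$ in Statement 3).

The functions $\om\si_\pm$ are analytic in $\mcd$, and $\pm\om\,\partial_B\si_\pm>0$ where $A\pm B\ge1$. This follows from (\ref{sig}) if $A\pm B=1$. Otherwise it follows by differentiating $\pi\om\si_\pm=\int_{\pm p>1}\sqrt{p^2-1}\,d\tau$, where $0<\tau<\pi$.

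By Theorem \ref{main}, the two intervals $C\om^2\le\pm(B-B_0)\le c\om$ lie inside phase-lock areas. Their numbers are $m-k-1$ on the left and $m-k+j-1$ on the right. So the gaps in question lie within $O(\om^2)$ of $B_0$. By (\ref{inter}), the function $F$ has exactly one zero $\mu$ in $|B-B_0|\le c\om$. It has multiplicity $j$, and $\mu=B_0+O(\om^2)$; for $j=2$ it equals $B_0$. Set
$$\widetilde F=F/(B-\mu)^j .$$
By (\ref{product}), $\ln|\widetilde F|$ is concave on this interval.

We evaluate $\widetilde F$ at the four points $B=\mu\pm\om^{3/2}$ and $B=\mu\pm2\om^{3/2}$. On compact subsets of $\mcd$,
$$\pi\om|\partial_B\ka|\le\int_{|p|<1}\frac{d\tau}{\sqrt{1-p^2}}=O\big(1+|\ln|A+B-1||+|\ln|A-B-1||\big).$$
So at these points $\ka$ differs from its value at $B_0$ by $O(\sqrt\om|\ln\om|)$. The function $f$ has modulus of continuity $O(t|\ln t|)$ for small $t$, the function $f''$ is bounded on $[\frac14,\infty)$, and $\gamma_m\asymp1$. Statement 1) of Theorem \ref{gaps} therefore gives, at all four points,
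\begin{equation}\label{F0}
|\widetilde F|=F_0\big(1+O(\sqrt\om|\ln\om|)\big),
\end{equation}
where
$$F_0=2e^{\pi\ka}\gamma_m|f(\si_-)|\,\partial_B\si_+\ \ (j=1),\qquad
F_0=2e^{\pi\ka}\gamma_m\gamma_k|\partial_B\si_+\partial_B\si_-|\ \ (j=2),$$
evaluated at $B_0$. A concave function that is within $\eta$ of a constant at the points $\pm1,\pm2$ is within $3\eta$ of it on $[-1,1]$. So (\ref{F0}) holds for all $|B-\mu|\le\om^{3/2}$.

Across a gap $\Delta$ changes by $\pm2$, while $\cos\pi\ell$ changes by $O(\om)$. So $F$ changes by $\pm2+O(\om)$. By (\ref{F0}), the length of the gap is $(2/F_0)^{1/j}(1+O(\sqrt\om|\ln\om|))$. \hfill$\Box$

\subsection{Optimality. Proof of Theorem \ref{sharp}}

\emph{Statement 1).} The vector $v_n=(2\om)^{-n}/(n-1)!$ satisfies $(V-S)v=\om v$. Normalize it. Then $|\sum v_ne^{in\tau}|^2$ is proportional to $e^{(\cos\tau)/\om}$, and $S$ is a compression of multiplication by $\cos\tau$. Laplace's method gives
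$$\langle Sv,v\rangle=1-\frac\om2+O(\om^2),\qquad \|(1-S)v\|=O(\om).$$
Take $A=A_{1,1}=1+\delta$. By Subsection 2.7 and (\ref{local}), $\delta=\om+O(\om^2)$. Hence
$$Jv=(\om-\delta)v+\delta(1-S)v=O(\om^2).$$
Here $\la_1=0$. Also $\la_2>\om$, by Lemma \ref{spec}b), because $\la_2(A_{2,1})=\om$ and $A_{1,1}<A_{2,1}$. So $0\le\om J\le J^2$, and as in Temple's inequality
$$\om-\delta\langle Sv,v\rangle=\langle Jv,v\rangle=O(\om^3).$$
Thus $\delta=\om+\om^2/2+O(\om^3)$. By (\ref{sig}),
$$\si_\pm=\frac\delta{2\om}\Big(1-\frac\delta4+O(\delta^2)\Big)=\frac12+\frac\om8+O(\om^2),$$
while $\ka\sim2/(\pi\om)$. A constriction is not an interior point of an area, so the assertion concerns both statements of Theorem \ref{main}.

\emph{Statement 2).} Constants now depend only on $T$. Across a gap $\Delta$ changes by $\pm2$. So it suffices to prove that $\partial_B\Delta=O(\partial_B\bar\rho)$ at the points of the gap with $A\pm B\ne1$. By symmetry, let $B\ge0$. Then $p_+>1$, since otherwise the point lies in $L_0$. We have
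\begin{equation}\label{low}
\pi\om\,\partial_B\bar\rho=\int_{|p|>1}\frac{|p|\,d\tau}{\sqrt{p^2-1}}\ge\int_1^{p_+}\frac{dp}{\sqrt{4A(p-1)(p_+-p)}}=\frac\pi{2\sqrt A},
\end{equation}
where $\tau$ ranges over $[0,\pi]$. For $A>2$ the integral is also at least $\pi/3$, since $p>1$ on $[0,\frac\pi3]$. So it is always bounded below by a positive absolute constant.

Put $\epsilon=1$ if $p_-\le0$, and $\epsilon=\min(1,\om\sqrt A)$ if $p_->0$. Let $E=\{\tau\in[0,\pi]:|p|\le1+\epsilon\}$. We use the coordinates $D(q)^{-1}Y$ in (\ref{lin}), with $q=\epsilon/(2+\epsilon)$ on $E$ and $q=(p-1)/(p+1)$ outside $E$. The only possible jump of $q$ is by the factor 9, at $p=-2$. We claim that in these coordinates all propagators within $[0,\pi]$ are bounded.

If $p_-\le0$, then $d,a,a'\asymp1$, and $|E|=O(\sqrt{bb'})=O(\om\La)=O(\om)$. The matrix of the system on $E$ is $O(1/\om)$.

If $p_->0$, then $1-p_-=2d\le1$ and $\La\asymp d/(\om\sqrt A)$, so $1-p_-=O(\epsilon)$. Hence $|E|=O(\sqrt{\epsilon/A})$, and the matrix on $E$ is $O(\sqrt\epsilon/\om)$.

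In both cases Gronwall's inequality applies on $E$. On $\{|p|\ge2\}$ the system is a rotation perturbed by $\frac14\,d\ln q/d\tau$, and $\ln q$ has bounded variation. On the remaining interval $1+\epsilon\le p\le2$, which matters only if $\epsilon=\om\sqrt A<1$, we have
$$|\beta|=\frac{\om|p'|}{(p^2-1)^{3/2}}\le\frac{\om\sqrt{2A(p-p_-)}}{(p^2-1)^{3/2}}=O\Big(\frac\epsilon{p-1}\Big).$$
So $\eta=O(1)$ there, and Lemma \ref{adlem} applies. The claim is proved.

Now freeze these coordinates and differentiate in $B$. The derivative of the matrix of the system has norm at most $(q^{1/2}+q^{-1/2})/(2\om)$. Outside $E$ this equals $|p|/(\om\sqrt{p^2-1})$, whose integral is at most $\pi\partial_B\bar\rho$. The integral over $E$ is $O(|E|/(\om\sqrt\epsilon))$. This is $O(1/\om)$ if $p_-\le0$, and $O(1/(\om\sqrt A))$ if $p_->0$. In both cases it is $O(\partial_B\bar\rho)$, by (\ref{low}) and the bound after it. By variation of constants, in the frozen coordinates $M=O(1)$ and $\partial_BM=O(\partial_B\bar\rho)$. Formula (\ref{half}) finishes the proof. \hfill$\Box$

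\end{document}
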